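\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bfp{{\bf p}}
\def\rats{{\mathbb{Q}}}
\def\symgp{{\mathfrak{S}}}

\title{\bf A short proof of the formula for the number of ramified coverings
of the sphere by the double torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Goulden and Jackson's formula for the generating series of
genus two Hurwitz numbers, with arbitrary ramification over infinity. It assumes only the
cut-and-join equation and Hurwitz's formula for the sphere. The result is reduced to two
identities between polynomials in one variable, of degrees three and seven, and these are
checked by hand. The formula for the torus is obtained on the way.
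\end{abstract}

\section{Introduction and Background}\label{SIn}

For a partition $\alpha$ of $n$ into $m=l(\alpha)$ parts, let $\mu_m^{(g)}(\alpha)$ count the
connected coverings of the sphere that have genus $g$, ramification type $\alpha$ over
infinity, and simple branching over $n+m+2g-2$ other fixed points. Each covering is weighted
by the reciprocal of its number of automorphisms. Equivalently~\cite{Hur},
$n!\,\mu_m^{(g)}(\alpha)$ is the number of sequences of $n+m+2g-2$ transpositions in
$\symgp_n$ that generate a transitive subgroup and whose product has cycle type $\alpha$.
This paper concerns the double torus, $g=2$.

With $\bfp=(p_1,p_2,\ldots)$ and $p_\alpha=p_{\alpha_1}\cdots p_{\alpha_m}$, put
$$
F_g=\sum_{n,m\ge1}\ \sum_{\substack{\alpha\vdash n\\ l(\alpha)=m}}
\frac{\mu_m^{(g)}(\alpha)}{(n+m+2g-2)!}\,p_\alpha x^n .
$$
We work in the ring $R=\rats[\bfp][[x]]$. Let $\gamma_n=n^n/n!$ for $n\ge1$, and define the
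series $s,\psi_0,\psi_1,\ldots$ in $xR$ by
\begin{equation}\label{es}
s=xe^{\psi_0},\qquad \psi_k=\sum_{n\ge1}n^k\gamma_np_ns^n .
\end{equation}
Hurwitz's formula for the sphere~\cite{Hur}, in the form given in \cite{GJ0} (Prop.~3.1), is
\begin{equation}\label{eF0}
D^2F_0=\psi_0,\qquad\mbox{where } D=x\frac{\partial}{\partial x}.
\end{equation}
We give a new proof of the following result of Goulden and Jackson (\cite{GJ2}, Thm.~1.1).

\begin{theorem}\label{T1}
$$
5760\,F_2=\frac{5\psi_4-12\psi_3+7\psi_2}{(1-\psi_1)^3}
+\frac{29\psi_2\psi_3-25\psi_2^2}{(1-\psi_1)^4}
+\frac{28\psi_2^3}{(1-\psi_1)^5}.
$$
\end{theorem}

In~\cite{GJ2} this expression is substituted into the cut-and-join equation. The outcome is a
long polynomial in single, double and triple sums, whose six homogeneous parts are symmetrized
in up to six variables and shown to vanish with {\sf Maple}. That argument also needs the
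formula for the torus~\cite{GJ1,Vak}. Goulden, Jackson and Vakil~\cite{GJVak} later established
the form of $F_g$ for every $g\ge2$, and Theorem~\ref{T1} follows from it once six constants are
evaluated. Their proof rests on the formula of Ekedahl, Lando, Shapiro and
Vainshtein~\cite{ELSV} for $\mu_m^{(g)}(\alpha)$ as an integral over the moduli space of
curves. Another route to that formula, through the infinite wedge space and topological
recursion, is given in~\cite{DKOSS}. The Toda equations yield the case
$\alpha=(1^n)$~\cite{DYZ}, and recurrences for other $\alpha$~\cite{Li}; the latter paper quotes
the expression for $F_g$ from~\cite{GJVak}.

The proof below is confined to $g\le2$, but it uses neither this machinery nor a computer.
The only facts about coverings that it assumes are~(\ref{eF0}) and the cut-and-join
equation~(\ref{ecj}), both of which are also assumed in~\cite{GJ2}. The main point is that the
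action of the linearized cut-and-join operator on the $\psi_k$ need not be computed from its
definition. Its action on $\psi_0$ is read off from the equation for the sphere, and its
commutator with $D$ then gives the action on $\psi_1,\psi_2,\ldots$ in turn. No triple sums
arise, so nothing has to be symmetrized.

The plan of verifying a linear equation with a unique solution, the use of double sums
$M_{kl}$, and the variable $W$ are taken from~\cite{GJ1,GJ2}. Carrying an operator through the
$x$-derivatives of the genus zero solution is a device modelled on the loop equation of
Dubrovin and Zhang~\cite{DZ}. Kazarian~\cite{Kaz} avoids symmetrization of the cut-and-join
equation in a different way, by the boson-fermion correspondence.

\section{Proof of the main result}\label{SPf}

Write $\partial_i=\partial/\partial p_i$, and let
\begin{gather*}
L=D+\sum_{i\ge1}p_i\partial_i-\frac12\sum_{i,j\ge1}(i+j)p_ip_j\partial_{i+j},\\
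\Delta=\sum_{i,j\ge1}ij\,p_{i+j}\partial_i\partial_j,\qquad
\langle f,h\rangle=\sum_{i,j\ge1}ij\,p_{i+j}(\partial_if)(\partial_jh).
\end{gather*}
The cut-and-join equation (\cite{GJVai}, Lemma~3.1) records the effect of deleting the last
transposition of a sequence. Its part of genus $g\ge0$ is
\begin{equation}\label{ecj}
(L+2g-2)F_g=\frac12\Delta F_{g-1}+\frac12\sum_{r=0}^g\langle F_r,F_{g-r}\rangle,
\end{equation}
where $F_{-1}=0$. The linearized operator is
$$Y=L-\langle F_0,\,\cdot\,\rangle,$$
which is a derivation of $R$ that maps $xR$ to itself.

\begin{lemma}\label{L1}
The series $F_1$ and $F_2$ are, respectively, the only solutions $f\in xR$ of
\begin{align}
Yf&=\tfrac12\Delta F_0,\label{eg1}\\
(Y+2)f&=\tfrac12\Delta F_1+\tfrac12\langle F_1,F_1\rangle.\label{eg2}
\end{align}
\end{lemma}

\begin{proof}
They are solutions by~(\ref{ecj}). Given a nonzero $f\in xR$, choose a monomial $x^np_\alpha$ of
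$f$ with $n$ least and, subject to this, with $l(\alpha)$ least. Now
$\langle F_0,\cdot\,\rangle$ raises the degree in $x$, and $p_ip_j\partial_{i+j}$ raises the
number of parts. So $Y+2g-2$ multiplies the coefficient of this monomial by
$n+l(\alpha)+2g-2$, and is therefore injective on $xR$ for $g\ge1$.
\end{proof}

Let $t=1/(1-\psi_1)$, and write $f'=t^{-1}Df$. Logarithmic differentiation of $s=xe^{\psi_0}$
gives $Ds=ts$ and $\partial_js=t\gamma_js^{j+1}$. Hence
\begin{equation}\label{eder}
s'=s,\qquad \psi_k'=\psi_{k+1},\qquad
\partial_j\psi_k=\gamma_js^j\,(j^k+t\psi_{k+1}).
\end{equation}
Since $1+t\psi_1=t$, we have $j\partial_j\psi_0=jt\gamma_js^j=D(\gamma_js^j)$. But $D$ is
injective on $xR$, so~(\ref{eF0}) gives
\begin{equation}\label{eDF0}
j\,\partial_jDF_0=\gamma_js^j .
\end{equation}

We now set $\gamma_0=\frac23$ and, with $0^0=1$, define
$$
M_{kl}=\sum_{\substack{i,j\ge0\\ i+j\ge1}}i^kj^l\,\gamma_i\gamma_j\,p_{i+j}s^{i+j}
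\quad(k,l\ge0),\qquad\quad K=2M_{01}+\tfrac23 .
$$
The value of $\gamma_0$ is a convention, chosen so that no product of two $\psi$'s appears in
the next lemma. Note that $M_{kl}=M_{lk}$ and $M_{kl}'=M_{k+1,l}+M_{k,l+1}$. The terms with
$ij=0$ contribute $\frac43\psi_0$ to $M_{00}$, they contribute $\frac23\psi_l$ to $M_{0l}$ for
$l\ge1$, and they contribute nothing when $k,l\ge1$.

\begin{lemma}\label{L2}
We have $Y\psi_0=M_{00}+\frac23\psi_0$ and $Yt=3tM_{01}$. Moreover, for $k\ge0$,
\begin{equation}\label{erec}
Y\psi_{k+1}=(Y\psi_k)'+(1-\psi_1)M_{0,k+1}-K\psi_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
The case $g=0$ of~(\ref{ecj}) is $(L-2)F_0=\frac12\langle F_0,F_0\rangle$. Apply $D^2$, which
commutes with $L$. By~(\ref{eF0}) and~(\ref{eDF0}),
$$(Y-2)\psi_0=\langle DF_0,DF_0\rangle=M_{00}-\tfrac43\psi_0,$$
and this is the first statement. Next, by~(\ref{eder}) and~(\ref{eDF0}),
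\begin{align*}
\langle DF_0,\psi_k\rangle
&=\left(M_{0,k+1}-\tfrac23\psi_{k+1}\right)+t\psi_{k+1}\left(M_{01}-\tfrac23\psi_1\right)\\
&=M_{0,k+1}+t\psi_{k+1}\left(M_{01}-\tfrac23\right).
\end{align*}
From the definition of $Y$ we have $YDf=DYf+\langle DF_0,f\rangle$. For $f=\psi_k$ this reads
\begin{equation}\label{ecom}
Y(t\psi_{k+1})=t\,(Y\psi_k)'+M_{0,k+1}+t\psi_{k+1}\left(M_{01}-\tfrac23\right).
\end{equation}
When $k=0$ we have $t\psi_1=t-1$ and $(Y\psi_0)'=2M_{01}+\frac23\psi_1$, so~(\ref{ecom})
becomes $Yt=3tM_{01}$. For every $k$, the left hand side of~(\ref{ecom}) is therefore
$tY\psi_{k+1}+3tM_{01}\psi_{k+1}$, and division by $t$ gives~(\ref{erec}).
\end{proof}

Only two relations between the $M_{kl}$ and the $\psi_k$ are needed.

\begin{lemma}\label{L3}
Let
\begin{align*}
A&=3M_{02}-9M_{11}-2M_{01},\\
B&=30M_{04}-60M_{03}+28M_{02}-165M_{13}+130M_{12}+16M_{11}-75M_{22}.
\end{align*}
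Then $A=\frac23\psi_1$ and $B=\frac23(12\psi_3-14\psi_2)$.
\end{lemma}

\begin{proof}
Let $\theta_k=\sum_{n\ge0}n^k\gamma_nz^n$. The linear map
$\sum_{n\ge0}f_nz^n\mapsto\sum_{n\ge1}f_np_ns^n$ sends $\theta_k$ to $\psi_k$ and
$\theta_k\theta_l$ to $M_{kl}$. It is therefore enough to prove the relations with $\theta_k$
in place of $\psi_k$ and $\theta_k\theta_l$ in place of $M_{kl}$.

The tree series $w=\sum_{n\ge1}n^{n-1}z^n/n!$ satisfies $w=ze^w$. With $W=1/(1-w)$, this gives
$z\,dw/dz=W-1$ and $z\,dW/dz=W^3-W^2$. Hence
\begin{equation}\label{eth}
\theta_0=W-\tfrac13,\qquad \theta_1=W^3-W^2,\qquad
\theta_{k+1}=\theta_1\,\frac{d\theta_k}{dW}.
\end{equation}
After division by $\theta_1$, the first relation is the evident identity
$$(3W-1)(3W^2-2W)-9(W^3-W^2)-2\left(W-\tfrac13\right)=\tfrac23 .$$
In the same way the second is an identity between polynomials of degree at most seven in $W$.
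Their coefficients are compared in Appendix~\ref{A1}.
\end{proof}

The first relation already gives the known formula for the torus~\cite{GJ1,Vak}.

\begin{corollary}\label{C1}
$24F_1=\log t-\psi_0$.
\end{corollary}

\begin{proof}
Let $h=\log t-\psi_0\in xR$. By Lemma~\ref{L2}, $Yh=3M_{01}-M_{00}-\frac23\psi_0$, so by
Lemma~\ref{L3},
$$(Yh)'=3M_{02}+3M_{11}-2M_{01}-\tfrac23\psi_1=12M_{11}.$$
By~(\ref{eDF0}),
$(\Delta F_0)'=t^{-1}\sum_{i,j\ge1}i\,p_{i+j}\,\partial_i(\gamma_js^j)=M_{11}$.
Since $Yh$ and $\Delta F_0$ lie in $xR$, it follows that $Yh=12\Delta F_0$. Thus $h/24$
satisfies~(\ref{eg1}), and Lemma~\ref{L1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $a=t\psi_2$, $b=t\psi_3$ and $c=t\psi_4$. The assertion is that $5760F_2=t^2P$, where
$$P=(5c+29ab+28a^3)-(12b+25a^2)+7a .$$
Since $t^2P\in xR$, it is enough by Lemma~\ref{L1} to compare the two sides of~(\ref{eg2}) for
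$f=t^2P/5760$.

We begin with the right hand side. From~(\ref{eder}) we have
$\partial_it=t^2\gamma_is^i(i+a)$ and $\partial_ia=t\gamma_is^i(i^2+ai+a^2+b)$, so
Corollary~\ref{C1} gives
\begin{align*}
24\,\partial_jF_1&=t\gamma_js^j\,(j+a-1),\\
24\,\partial_i\partial_jF_1&=t^2\gamma_i\gamma_js^{i+j}
\left(i^2+ij+j^2+(2a-1)(i+j)+2a^2-a+b\right).
\end{align*}
Therefore $5760\,t^{-2}$ times the right hand side of~(\ref{eg2}) is
\begin{equation}\label{eR}
\begin{split}
&120\left(2M_{13}+M_{22}+(4a-2)M_{12}+(2a^2-a+b)M_{11}\right)\\
&\qquad+5\left(M_{22}+2(a-1)M_{12}+(a-1)^2M_{11}\right)\\
&=240M_{13}+125M_{22}-250M_{12}+5M_{11}\\
&\qquad+a\,(490M_{12}-130M_{11})+120\,b\,M_{11}+245\,a^2M_{11}.
\end{split}
\end{equation}

For the left hand side, four applications of~(\ref{erec}) give
\begin{align*}
Y\psi_1&=3M_{01}(1-\psi_1),\\
Y\psi_2&=(4M_{02}+3M_{11})(1-\psi_1)-(3M_{01}+K)\psi_2,\\
Y\psi_3&=(5M_{03}+10M_{12})(1-\psi_1)-(9M_{02}+8M_{11})\psi_2-(3M_{01}+2K)\psi_3,\\
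Y\psi_4&=(6M_{04}+15M_{13}+10M_{22})(1-\psi_1)-(14M_{03}+35M_{12})\psi_2\\
&\qquad-(16M_{02}+15M_{11})\psi_3-(3M_{01}+3K)\psi_4 .
\end{align*}
Since $Yt=3tM_{01}$, the terms $3M_{01}$ cancel from $Y(t\psi_k)$, leaving
\begin{align*}
Ya&=4M_{02}+3M_{11}-Ka,\\
Yb&=5M_{03}+10M_{12}-a(9M_{02}+8M_{11})-2Kb,\\
Yc&=6M_{04}+15M_{13}+10M_{22}-a(14M_{03}+35M_{12})-b(16M_{02}+15M_{11})-3Kc .
\end{align*}
Also $(Y+2)t^2=3Kt^2$, so
$$t^{-2}(Y+2)(t^2P)=3KP+5\,Yc+(29a-12)\,Yb+(29b+84a^2-50a+7)\,Ya .$$
Give $a,b,c$ the weights $1,2,3$. Then a monomial of $P$ of weight $d$ contributes $3-d$ times
itself to the coefficient of $K$ in this expression. That coefficient is thus $-H$, where
$$H=12b+25a^2-14a .$$
On collecting the other terms we find that $5760\,t^{-2}$ times the left hand side
of~(\ref{eg2}) is
\begin{equation}\label{eL}
\begin{split}
&30M_{04}+75M_{13}+50M_{22}-60M_{03}-120M_{12}+28M_{02}+21M_{11}\\
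&\qquad+a\,(75M_{03}+115M_{12}-92M_{02}-54M_{11})\\
&\qquad+b\,(36M_{02}+12M_{11})+a^2(75M_{02}+20M_{11})-HK .
\end{split}
\end{equation}

Finally, subtract~(\ref{eR}) from~(\ref{eL}). Since $A'=3M_{03}-15M_{12}-2M_{02}-2M_{11}$, the
difference is
\begin{align*}
&B+a\,(75M_{03}-375M_{12}-92M_{02}+76M_{11})+(12b+25a^2)(3M_{02}-9M_{11})-HK\\
&\qquad=B+25aA'+H\,(3M_{02}-9M_{11}-K)\\
&\qquad=B+25aA'+H\left(A-\tfrac23\right).
\end{align*}
By Lemma~\ref{L3}, this is equal to
$$
\frac23\Bigl(12\psi_3-14\psi_2+25a\psi_2-(1-\psi_1)H\Bigr)
=\frac{2}{3t}\left(12b-14a+25a^2-H\right)=0 .
$$
Thus $t^2P/5760$ satisfies~(\ref{eg2}), and so it is $F_2$.
\end{proof}

\appendix

\section{The second relation of Lemma~\ref{L3}}\label{A1}

From~(\ref{eth}),
\begin{align*}
\theta_2/\theta_1&=3W^2-2W, & \theta_2&=3W^5-5W^4+2W^3,\\
\theta_3/\theta_1&=15W^4-20W^3+6W^2, & \theta_3&=15W^7-35W^6+26W^5-6W^4,\\
\theta_4/\theta_1&=105W^6-210W^5+130W^4-24W^3,
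\end{align*}
and so
$$(30\theta_4-60\theta_3+28\theta_2)/\theta_1
=3150W^6-6300W^5+3000W^4+480W^3-276W^2-56W .$$
The first three rows below are the terms of $B$, with $M_{kl}$ replaced by
$\theta_k\theta_l/\theta_1$. Their sum is the last row, as required.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|rrrrrrr}
 & W^7 & W^6 & W^5 & W^4 & W^3 & W^2 & W\\ \hline
\theta_0(30\theta_4-60\theta_3+28\theta_2)/\theta_1
 & 3150 & -7350 & 5100 & -520 & -436 & 36 & \frac{56}{3}\\
-165\theta_3+130\theta_2+16\theta_1
 & -2475 & 5775 & -3900 & 340 & 276 & -16 & 0\\
-75\theta_2^2/\theta_1
 & -675 & 1575 & -1200 & 300 & 0 & 0 & 0\\ \hline
\frac23(12\theta_3-14\theta_2)/\theta_1
 & 0 & 0 & 0 & 120 & -160 & 20 & \frac{56}{3}
\end{array}
$$

\end{document}
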